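\documentclass[a4paper]{article}
\usepackage[margin=0.85in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lmm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\title{A Direct Proof of the Replicator Approximation\\ for Quasi-neutral Coinfection Dynamics with $N$ Strains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When many similar strains circulate in a host population with coinfection, prevalence settles quickly while strain composition keeps changing slowly. Le, Gjini and Madec showed that, in an SIS model whose $N$ strains differ by $O(\epsilon)$ in five traits, this slow change is given by an explicit replicator equation, up to an error $O(\epsilon)$. Here we give a short, self-contained proof of their theorem. We use a weighted strain frequency that the neutral system conserves exactly, even far from equilibrium. Differentiating it once yields the replicator equation for all five traits together, and the error estimate follows from variation of constants and Gronwall's inequality. No singular perturbation theorem is needed. The argument also gives the initial value of the replicator equation, and its constants do not depend on $N$.
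\end{abstract}

\section{Introduction}\label{sec1}

Hosts often carry more than one strain of a pathogen, and a model that records both strains of each coinfected host needs $N^2+N+1$ equations. If the strains are similar, a much smaller description is available. This was found for two strains in \cite{GM17}, and for $N$ strains differing in their co-colonization interactions in \cite{MG20}. Le, Gjini and Madec \cite{LGM} then allowed variation in five traits. Their main theorem states that, over times of order $1/\epsilon$, the full model is approximated to order $\epsilon$ by a replicator equation \cite{HS} whose coefficients are pairwise invasion fitnesses.

The proof in \cite{LGM} expands the total prevalences to first order in $\epsilon$, introduces auxiliary fast variables and applies Tikhonov's theorem \cite{Tik}. It computes the slow equation trait by trait, combines the cases by a linearity lemma, and treats the error separately. The closest later work is by Madec and Gjini \cite{MG25}, who simplify the reduction while extending it to several patches. They project onto the left Perron eigenvector of the limiting neutral matrix, and eliminate the first-order corrections of the totals by using that frequencies sum to one. Their argument still passes through Tikhonov's theorem, and it refers to \cite{LGM} for the fitness matrix. The extension to host classes in \cite{MCG} also relies on Tikhonov's theorem.

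In this article we prove the theorem directly, including the fitness matrix and the rate. The fixed projection of \cite{LGM,MG25} is conserved by the neutral system only once the totals are at equilibrium. We replace it by a time-dependent one, $\mathbf w=\mathbf y+\rho(t)\mathbf v$, which the neutral system conserves from $t=0$. Here $\mathbf y$ is the vector of strain frequencies, $\mathbf v$ is a fast variable, and $\rho$ is a single scalar integral. Then $d\mathbf w/dt=O(\epsilon)$ at all times, so there is no initial layer to match. Every fast variable solves a linear equation with a scalar damping rate, so one elementary lemma controls them all.

The underlying ideas have a history. The weights in $\mathbf w$ are reproductive values in the sense of Fisher \cite{Fisher}. Their time-dependent form is developed by Lion \cite{Lion}, and weighted frequencies serve as slow variables in \cite{PL}. Taking the limit of the unperturbed flow as a slow coordinate is the method of \cite{Katz,PR}. The removal of strain-independent terms by normalization is the observation of \cite{MG25} recalled above. Our contribution is a choice of variables in which these ideas give a complete elementary proof. No result from these works is used.

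Section \ref{sec2} introduces the model, the new variables and the damping lemma. Section \ref{sec3} states three further lemmas and the main result. Section \ref{sec4} proves them and ends with the error estimate. Sections \ref{sec5} and \ref{sec6} contain interpretations and closing remarks.

\section{System and methods}\label{sec2}

We first write the model as its neutral part plus an exact remainder, and then pass to frequencies. A prime denotes $d/dt$, and sums run from $1$ to $N$.

\subsection{The SIS coinfection model with $N$ strains}

Let $S$, $I_i$ and $I_{ij}$ be the proportions of hosts that are susceptible, colonized by strain $i$ alone, and colonized by $i$ and then $j$. The model of \cite{LGM} is
\begin{equation}\label{model}
\left\{
\begin{aligned}
S'&=r(1-S)+\sum_i\gamma_iI_i+\sum_{i,j}\gamma_{ij}I_{ij}-S\sum_i\beta_iJ_i,\\
I_i'&=\beta_iJ_iS-(r+\gamma_i)I_i-I_i\sum_jk_{ij}\beta_jJ_j,\\
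I_{ij}'&=k_{ij}I_i\beta_jJ_j-(r+\gamma_{ij})I_{ij},
\end{aligned}\right.
\qquad J_i=I_i+\sum_j\big(p^i_{ij}I_{ij}+p^i_{ji}I_{ji}\big),
\end{equation}
with the parameters of Table \ref{tab1}. Here $\beta,\gamma,k>0$ and $r\ge0$. We put $m=r+\gamma$ and work in the endemic case $R_0=\beta/m>1$. Let $\mathcal A\subset\{1,\dots,5\}$ be the set of traits that vary. The perturbation coefficients of the other traits are zero.

\begin{table}[htb]
\centering
\caption{\textbf{The five traits.} Our $\omega_{ij}$ is the $\omega^i_{ij}$ of \cite{LGM}, and $\omega_{ii}=0$.}\label{tab1}
\begin{tabular}{lll}
\hline
& \textbf{Trait} & \textbf{Quasi-neutral form}\\
\hline
1. & Transmission & $\beta_i=\beta(1+\epsilon b_i)$\\
2. & Clearance of single infection & $\gamma_i=\gamma(1+\epsilon\nu_i)$\\
3. & Clearance of coinfection & $\gamma_{ij}=\gamma(1+\epsilon u_{ij})$\\
4. & Transmission from coinfected hosts & $p^i_{ij}=1-p^j_{ij}=\frac12+\epsilon\omega_{ij}$\\
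5. & Susceptibility to a second strain & $k_{ij}=k+\epsilon\alpha_{ij}$\\
\hline
\end{tabular}
\end{table}

Write $X=(S,(I_i),(I_{ij}))$, and let $\Delta$ be the set of nonnegative states of total mass one. For small $\epsilon$, all rates and probabilities are nonnegative, so a vanishing coordinate has a nonnegative derivative. The total mass $n$ satisfies $n'=r(1-n)$. Hence solutions starting in $\Delta$ are global and remain in $\Delta$. The totals are
\[
I=\sum_iI_i,\qquad D=\sum_{i,j}I_{ij},\qquad T=I+D=1-S .
\]
We fix an initial value $X(0)\in\Delta$, independent of $\epsilon$, with $T(0)\ge\delta>0$.

The norm $\|\cdot\|$ of a vector or matrix is the sum of the absolute values of its entries. We write $\langle\mathbf x\rangle=\sum_ix_i$ and $\Sigma=\{\mathbf z\ge0:\langle\mathbf z\rangle=1\}$. Let $K$ bound the absolute values of all $b_i,\nu_i,u_{ij},\omega_{ij},\alpha_{ij}$. \emph{Every $O(\cdot)$ is meant in this norm, uniformly for $t\ge0$ and $0\le\epsilon<\epsilon_0\le 1$. The implied constants and $\epsilon_0$ depend only on $\beta,\gamma,r,k,K,\delta$.}

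\subsection{Quasi-neutral system and frequency variables}

Let $M_i=I_i+\frac12\sum_j(I_{ij}+I_{ji})$, so that $\sum_iM_i=T$. Then $\beta_iJ_i=\beta(M_i+\epsilon\varphi_i)$ and $k_{ij}I_i\beta_jJ_j=\beta kI_iM_j+\epsilon q_{ij}$, where
\begin{equation}\label{phiq}
\varphi_i=b_iM_i+(1+\epsilon b_i)\sum_j(\omega_{ij}I_{ij}-\omega_{ji}I_{ji}),\qquad
q_{ij}=\beta I_i\big(k\varphi_j+\alpha_{ij}(M_j+\epsilon\varphi_j)\big).
\end{equation}
Thus \eqref{model} gives, with no approximation,
\begin{equation}\label{exact}
\begin{aligned}
I_i'&=\beta SM_i-(m+\beta kT)I_i+\epsilon a_i,& a_i&=\beta S\varphi_i-\gamma\nu_iI_i-\textstyle\sum_jq_{ij},\\
I_{ij}'&=\beta kI_iM_j-mI_{ij}+\epsilon a_{ij},& a_{ij}&=q_{ij}-\gamma u_{ij}I_{ij},\\
M_i'&=(\beta S-m)M_i+\tfrac{\beta k}2(IM_i-TI_i)+\epsilon f_i,\quad& f_i&=a_i+\tfrac12\textstyle\sum_j(a_{ij}+a_{ji}).
\end{aligned}
\end{equation}
The third line follows from the first two. The remainders $\mathbf a=(a_i)$, $(a_{ij})$ and $\mathbf f=(f_i)$ are built from linear and bilinear maps of $X$ whose norms are bounded independently of $N$. They are therefore Lipschitz in $(X,\epsilon)\in\Delta\times[0,1]$, with constant $O(1)$. They vanish when $T=0$, so they are also $O(T)$. Summing over $i$ gives
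\begin{equation}\label{totals}
T'=(\beta S-m)T+\epsilon\langle\mathbf f\rangle,\qquad
I'=\beta ST-(m+\beta kT)I+\epsilon\langle\mathbf a\rangle .
\end{equation}
In particular $T'=O(T)$, so $T$ stays positive. We may thus define
\[
y_i=\frac{M_i}{T},\qquad v_i=Iy_i-I_i,\qquad \Pi_{\mathbf y}\mathbf x=\mathbf x-\langle\mathbf x\rangle\mathbf y .
\]
Note that $\mathbf y\in\Sigma$, $\langle\mathbf v\rangle=0$, $\|\mathbf v\|\le2$, $\Pi_{\mathbf y}\mathbf y=0$ and $\|\Pi_{\mathbf y}\mathbf x\|\le2\|\mathbf x\|$. From \eqref{exact} and \eqref{totals},
\begin{equation}\label{yv}
\mathbf y'=\frac{\beta k}{2}\mathbf v+\epsilon\,\Pi_{\mathbf y}\frac{\mathbf f}{T},\qquad
\mathbf v'=-\xi\mathbf v+\epsilon\,\Pi_{\mathbf y}\Big(\frac{I\mathbf f}{T}-\mathbf a\Big),\qquad
\xi=m+\beta k\Big(T-\frac I2\Big).
\end{equation}
The first equation is the quotient rule. For the second, the terms in $\beta S$ cancel in $I'y_i-I_i'=-(m+\beta kT)v_i-\epsilon(\Pi_{\mathbf y}\mathbf a)_i$, and it remains to add $Iy_i'$. Observe that $\xi\ge m+\beta kD\ge m$ everywhere in $\Delta$.

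\subsection{Neutral system and its conserved quantity}

For $\epsilon=0$, the system \eqref{totals} is closed and has the equilibrium
\[
S^*=\frac m\beta,\qquad T^*=1-S^*,\qquad I^*=\frac{mT^*}{m+\beta kT^*},\qquad D^*=T^*-I^* .
\]
As in \cite{LGM}, put $|P|=2T^{*2}-I^*D^*>0$ and $\mu=I^*/D^*$. Let $\xi^*$ be the value of $\xi$ at this equilibrium, and $\rho^*=D^*/|P|$. We will use the identities
\begin{equation}\label{ident}
\beta kI^*T^*=mD^*,\qquad \rho^*\xi^*=\frac{\beta k}{2},\qquad \frac{1+\rho^*I^*}{T^*}=\frac{2T^*}{|P|}.
\end{equation}
The first restates the formula for $I^*$. It gives $\xi^*=\beta k(I^*T^*/D^*+T^*-I^*/2)=\beta k|P|/(2D^*)$, which is the second. The third is the definition of $|P|$.

Let $T^0,I^0,D^0,\xi^0$ be the functions of $t$ obtained for $\epsilon=0$ from the same initial value $X(0)$. Define
\begin{equation}\label{rho}
\rho(t)=\frac{\beta k}{2}\int_t^\infty E(t,s)\,ds,\qquad E(t,s)=\exp\Big(-\int_t^s\xi^0\Big)\le e^{-m(s-t)} .
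\end{equation}
Then $0<\rho\le\beta k/(2m)$ and $\rho'=\xi^0\rho-\beta k/2$. Our slow variable is $\mathbf w=\mathbf y+\rho\mathbf v$. By \eqref{yv}, it satisfies
\begin{equation}\label{key}
\boxed{\ \mathbf w'=\rho\,(\xi^0-\xi)\,\mathbf v+\epsilon\,\Pi_{\mathbf y}\mathbf g,\qquad \mathbf g=\frac{1+\rho I}{T}\,\mathbf f-\rho\,\mathbf a .\ }
\end{equation}
For $\epsilon=0$ the right-hand side vanishes identically.

\subsection{A damping lemma}

Set $\kappa=\frac14\min(m,\beta-m)$ and $\eta(t)=\epsilon+e^{-\kappa t}$.

\begin{lmm}\label{damp}
Let $x'=-\zeta(t)x+F(t)$ for $t\ge0$, where $\zeta\ge2\kappa$ is scalar and $\|F(t)\|\le A+Be^{-\kappa t}$. Then
\[
\|x(t)\|\le\frac{A}{2\kappa}+\Big(\|x(0)\|+\frac B\kappa\Big)e^{-\kappa t}.
\]
\end{lmm}

\begin{proof}
Variation of constants gives $\|x(t)\|\le e^{-2\kappa t}\|x(0)\|+\int_0^te^{-2\kappa(t-s)}(A+Be^{-\kappa s})\,ds$.
\end{proof}

\section{Treating all perturbations at once}\label{sec3}

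\subsection{Steps of the approximation}

With $\chi_d=1$ if $d\in\mathcal A$ and $\chi_d=0$ otherwise, the weights of the traits are
\[
\Theta_1=\chi_1\frac{2\beta S^*T^{*2}}{|P|},\quad
\Theta_2=\chi_2\frac{\gamma I^*(I^*+T^*)}{|P|},\quad
\Theta_3=\chi_3\frac{\gamma T^*D^*}{|P|},\quad
\Theta_4=\chi_4\frac{2mT^*D^*}{|P|},\quad
\Theta_5=\chi_5\frac{\beta T^*I^*D^*}{|P|}.
\]
Let $\Theta$ be their sum, or $\Theta=1$ if $\mathcal A=\emptyset$, and let $\theta_d=\Theta_d/\Theta$. The invasion fitness matrix $\Lambda$ has $(i,j)$ entry
\begin{equation}\label{lambda}
\begin{aligned}
\lambda_i^j={}&\theta_1(b_i-b_j)+\theta_2(\nu_j-\nu_i)+\theta_3(2u_{jj}-u_{ij}-u_{ji})\\
&+\theta_4(\omega_{ij}-\omega_{ji})+\theta_5\big(\mu(\alpha_{ji}-\alpha_{ij})+\alpha_{ji}-\alpha_{jj}\big).
\end{aligned}
\end{equation}
For $\mathbf z\in\Sigma$, define the replicator field and the associated host state by
\[
R_i(\mathbf z)=\Theta z_i\big((\Lambda\mathbf z)_i-\mathbf z^T\Lambda\mathbf z\big),\qquad
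\Phi(\mathbf z)=\big(S^*,(I^*z_i),(D^*z_iz_j)\big)\in\Delta .
\]
Both maps are Lipschitz on $\Sigma$ with constant $O(1)$. The flow of $R$ preserves $\Sigma$, since $z_i$ divides $R_i$ and $\langle R\rangle=0$ when $\langle\mathbf z\rangle=1$.

The following lemmas concern, in turn, the totals, the fast variables and the slow variable.

\begin{lmm}\label{Ltot}
\begin{enumerate}
\item[(i)] $1/T=O(1)$, \ $|T-T^0|+|I-I^0|=O(\epsilon)$, \ and \ $|T^0-T^*|+|I^0-I^*|=O(e^{-\kappa t})$.
\item[(ii)] $\rho-\rho^*=O(e^{-\kappa t})$ and $\rho(0)D(0)\le\frac12$.
\end{enumerate}
\end{lmm}

\begin{lmm}\label{Lfast}
$\mathbf v=O(\eta)$ and $X-\Phi(\mathbf y)=O(\eta)$.
\end{lmm}

\begin{lmm}\label{Lslow}
$\mathbf w'=\epsilon R(\mathbf y)+O(\epsilon\eta)$.
\end{lmm}

\subsection{Main result}

\begin{thm}\label{main}
Let $R_0>1$ and $X(0)\in\Delta$ with $T(0)\ge\delta>0$. The vector $\mathbf z_0=\mathbf y(0)+\rho(0)\mathbf v(0)$ is independent of $\epsilon$ and belongs to $\Sigma$. Its $i$-th entry is positive whenever strain $i$ is initially present. Let $\mathbf z(\tau)$ solve
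\begin{equation}\label{rep}
\boxed{\ \frac{dz_i}{d\tau}=\Theta z_i\big((\Lambda\mathbf z)_i-\mathbf z^T\Lambda\mathbf z\big),\qquad \mathbf z(0)=\mathbf z_0 .\ }
\end{equation}
There are $\epsilon_0,C>0$, depending only on $\beta,\gamma,r,k,K,\delta$, such that the solution of \eqref{model} satisfies
\begin{equation}\label{global}
\|X(t)-\Phi(\mathbf z(\epsilon t))\|\le C\big(\epsilon e^{C\epsilon t}+e^{-\kappa t}\big),\qquad t\ge0,\quad 0<\epsilon<\epsilon_0 .
\end{equation}
In particular, for any $0<\tau_0<\tau_1$ there is $C'>0$ such that, for all $0<\epsilon<\epsilon_0$ and $\tau\in[\tau_0,\tau_1]$,
\begin{equation}\label{final}
\Big|S\Big(\frac\tau\epsilon\Big)-S^*\Big|
+\sum_i\Big|I_i\Big(\frac\tau\epsilon\Big)-I^*z_i(\tau)\Big|
+\sum_{i,j}\Big|I_{ij}\Big(\frac\tau\epsilon\Big)-k\frac{I^*T^*}{S^*}z_i(\tau)z_j(\tau)\Big|\le C'\epsilon .
\end{equation}
\end{thm}

\begin{rmk}
Estimate \eqref{final} is the main theorem of \cite{LGM}. We have made explicit the conditions that its statement needs. The equilibrium is endemic only if $R_0>1$. If $T(0)=0$, then $S\equiv1$. A strain that is initially absent stays absent, so \eqref{final} forces its entry in $\mathbf z_0$ to be zero. If all strains are present, all entries are positive, as stated in \cite{LGM}.
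\end{rmk}

\section{Proofs and computations}\label{sec4}

\subsection{The totals: proof of Lemma \ref{Ltot}}

(i) By \eqref{totals}, the function $h=1/T$ satisfies
\[
h'=\beta-(\beta-m+\epsilon\sigma)h,\qquad \sigma=\langle\mathbf f\rangle/T=O(1).
\]
For small $\epsilon$ the damping rate is at least $2\kappa$, so $h=O(1)$ by Lemma \ref{damp}. Let $(\bar T,\bar I)$ be either of the neutral solutions $(T^0,I^0)$ and $(T^*,I^*)$. Subtracting the equations gives
\begin{align*}
(h-1/\bar T)'&=-(\beta-m)(h-1/\bar T)+O(\epsilon),\\
(I-\bar I)'&=-(m+\beta kT)(I-\bar I)+O(|T-\bar T|+\epsilon).
\end{align*}
Since $|T-\bar T|\le|h-1/\bar T|$, we can apply Lemma \ref{damp} to the first equation and then to the second. For $(\bar T,\bar I)=(T^0,I^0)$ the initial differences vanish, and we obtain the bound $O(\epsilon)$. For $(\bar T,\bar I)=(T^*,I^*)$ and $\epsilon=0$, we obtain the bound $O(e^{-\kappa t})$.

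(ii) Since $\int_t^\infty\xi^0(s)E(t,s)\,ds=1$ and $\beta k/2=\rho^*\xi^*$, part (i) gives
\[
\rho(t)-\rho^*=\rho^*\int_t^\infty\big(\xi^*-\xi^0(s)\big)E(t,s)\,ds=O(e^{-\kappa t}).
\]
Next, $(D^0)'=\beta kI^0T^0-mD^0\ge-mD^0$, so $D(0)e^{-ms}\le D^0(s)$. Together with $\xi^0\ge m+\beta kD^0$, this yields
\[
\rho(0)D(0)\le\frac12\int_0^\infty\beta kD^0(s)\exp\Big(-\int_0^s\beta kD^0\Big)\,ds\le\frac12 .\tag*{\qed}
\]

\subsection{The fast variables: proof of Lemma \ref{Lfast}}

By \eqref{yv}, $\mathbf v'=-\xi\mathbf v+O(\epsilon)$ with $\xi\ge m$. Lemma \ref{damp} gives $\mathbf v=O(\eta)$, and then $\mathbf y'=O(\eta)$ by \eqref{yv}. Using Lemma \ref{Ltot}(i), we get
\[
S=S^*+O(\eta),\qquad (I_i)=I\mathbf y-\mathbf v=I^*\mathbf y+O(\eta),\qquad (M_i)=T\mathbf y=T^*\mathbf y+O(\eta).
\]
Since $\beta kI^*T^*=mD^*$, the matrix $H_{ij}=I_{ij}-D^*y_iy_j$ satisfies
\[
H_{ij}'=-mH_{ij}+\beta k(I_iM_j-I^*T^*y_iy_j)+\epsilon a_{ij}-D^*(y_iy_j)' .
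\]
Thus $H'=-mH+O(\eta)$, and $H=O(\eta)$ by Lemma \ref{damp}. \qed

\subsection{The replicator equation: proof of Lemma \ref{Lslow}}

In \eqref{key} we have $\xi^0-\xi=O(\epsilon)$ and $\mathbf v=O(\eta)$, so the first term is $O(\epsilon\eta)$. In $\mathbf g$, replace $(\rho,I,T)$ by $(\rho^*,I^*,T^*)$, and evaluate the remainders at $(\Phi(\mathbf y),0)$ instead of $(X,\epsilon)$. Call the result $\mathbf g^*$. Lemmas \ref{Ltot} and \ref{Lfast} and the Lipschitz property of the remainders give $\mathbf g=\mathbf g^*+O(\eta)$. It remains to check that $\Pi_{\mathbf y}\mathbf g^*=R(\mathbf y)$.

At $(\Phi(\mathbf y),0)$ we have $M_i=T^*y_i$, and \eqref{phiq} becomes
\[
\varphi_i=y_i\psi_i,\qquad q_{ij}=\beta I^*y_iy_j(k\psi_j+T^*\alpha_{ij}),\qquad\text{where }\ \psi_i=T^*b_i+D^*\sum_j(\omega_{ij}-\omega_{ji})y_j .
\]
By \eqref{ident} and \eqref{exact},
\begin{align*}
|P|\,g_i^*&=2T^*f_i-D^*a_i=(T^*+I^*)a_i+T^*\sum_j(a_{ij}+a_{ji})\\
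&=(T^*+I^*)(m\psi_i-\gamma I^*\nu_i)y_i-\gamma T^*D^*y_i\sum_j(u_{ij}+u_{ji})y_j+\sum_j(T^*q_{ji}-I^*q_{ij}),
\end{align*}
and the last sum equals
\[
y_i\Big[mD^*\psi_i-\beta kI^{*2}\,\mathbf y^T\psi+\beta I^*T^*\sum_j(T^*\alpha_{ji}-I^*\alpha_{ij})y_j\Big].
\]
The coefficients of $y_i\psi_i$ add up to $2mT^*$. Also, $T^*\alpha_{ji}-I^*\alpha_{ij}=D^*(\mu(\alpha_{ji}-\alpha_{ij})+\alpha_{ji})$. Hence
\[
g_i^*=y_i\Big(\sum_jG_{ij}y_j-\frac{\beta kI^{*2}}{|P|}\mathbf y^T\psi\Big),
\]
where
\[
G_{ij}=\Theta_1b_i-\Theta_2\nu_i-\Theta_3(u_{ij}+u_{ji})+\Theta_4(\omega_{ij}-\omega_{ji})+\Theta_5\big(\mu(\alpha_{ji}-\alpha_{ij})+\alpha_{ji}\big).
\]
Comparison with \eqref{lambda} shows that $G_{ij}=\Theta\lambda_i^j+G_{jj}$. Therefore $\mathbf g^*$ differs from the vector $(\Theta y_i(\Lambda\mathbf y)_i)_i$ by a scalar multiple of $\mathbf y$. The map $\Pi_{\mathbf y}$ annihilates that multiple and sends this vector to $R(\mathbf y)$. \qed

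\subsection{The error estimate: proof of Theorem \ref{main}}

The vector $\mathbf z_0=\mathbf w(0)$ is defined without reference to $\epsilon$, and $\langle\mathbf z_0\rangle=1$. Since $I_i\le M_i=Ty_i$, we have $v_i\ge-Dy_i$. Lemma \ref{Ltot}(ii) then gives
\[
z_{0,i}\ge\big(1-\rho(0)D(0)\big)y_i(0)\ge\tfrac12y_i(0).
\]
This proves the assertions about $\mathbf z_0$.

Put $d(t)=\|\mathbf w(t)-\mathbf z(\epsilon t)\|$, so that $d(0)=0$. By Lemma \ref{Lfast},
\begin{equation}\label{yz}
\|\mathbf y(t)-\mathbf z(\epsilon t)\|\le d(t)+O(\eta).
\end{equation}
Both $\mathbf y$ and $\mathbf z$ lie in $\Sigma$, where $R$ is Lipschitz. Integrating Lemma \ref{Lslow} and \eqref{rep}, we find a constant $L=O(1)$ such that
\[
d(t)\le L\epsilon\int_0^t(d+\eta)\,ds\le L\epsilon\Big(\epsilon t+\frac1\kappa\Big)+L\epsilon\int_0^td(s)\,ds .
\]
Gronwall's inequality yields $d(t)\le L\epsilon(\epsilon t+1/\kappa)e^{L\epsilon t}$. By Lemma \ref{Lfast}, \eqref{yz} and the Lipschitz property of $\Phi$,
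\[
\|X(t)-\Phi(\mathbf z(\epsilon t))\|=O\big(d(t)+\eta(t)\big),
\]
which proves \eqref{global}. Finally, $kI^*T^*/S^*=D^*$ by \eqref{ident}, and $e^{-\kappa\tau/\epsilon}\le\epsilon/(\kappa\tau_0)$ for $\tau\ge\tau_0$. So \eqref{final} holds with $C'=C\big(e^{C\tau_1}+1/(\kappa\tau_0)\big)$. \qed

\section{Interpretations}\label{sec5}

Let $D_i=M_i-I_i$ be the share of coinfections attributed to strain $i$. Then
\[
w_i=\frac{1-\rho D}{T}\,I_i+\frac{1+\rho I}{T}\,D_i ,
\]
so $\mathbf w$ counts single infections and coinfections with different weights. In the neutral system these weights converge to $(T^*+I^*)/|P|$ and $2T^*/|P|$, the entries of the left Perron eigenvector in \cite{MG25}. Thus $\mathbf w$ continues the slow coordinate of the earlier works back through the transient.

The vector $\mathbf z_0$ is the strain composition at which the neutral system comes to rest, because for $\epsilon=0$ the variable $\mathbf w$ is constant and $\mathbf v\to0$. If no host is coinfected initially, then $\mathbf v(0)=0$ and simply $z_{0,i}=I_i(0)/I(0)$.

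\section{Concluding remarks}\label{sec6}

The proof rests on the exact identity \eqref{key}. The first-order corrections of the totals never have to be computed, because they enter it only through terms of size $O(\epsilon\eta)$. The five traits need no separate treatment, because $\mathbf g$ is linear in the remainders.

Two features of the model keep the argument short: $1/T$ solves a linear equation, and the neutral dynamics of $\mathbf v$ has a scalar rate bounded below on all of $\Delta$. With several host classes, as in \cite{MCG}, the function $\rho$ would have to be replaced by a solution of an adjoint linear system. We have not pursued that extension here.

\end{document}
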